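# The normalization of a quasi-log canonical pair is log canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino and Liu proved that the normalization of an irreducible quasi-log canonical pair $[X,\omega]$ is quasi-log canonical. For quasi-projective $X$, we prove that it carries an ordinary log canonical pair. The log canonical class is the pullback of $\omega$ plus any prescribed ample class, and the non-klt locus is the expected one. This proves their conjecture on normal quasi-log canonical pairs. The ample class cannot be omitted: we give a counterexample to Fujino's b-semiampleness conjecture for basic slc-trivial fibrations. In dimension at least five, the main theorem uses the 2026 preprints on log abundance and minimal models.

## 1. Introduction

We work over $\mathbb C$. A *quasi-log canonical (qlc) pair* $[X,\omega]$ consists of a scheme $X$, an $\mathbb R$-Cartier class $\omega$, and a proper morphism $f:(Y,B_Y)\to X$ from a globally embedded simple normal crossing (snc) pair. The coefficients of $B_Y$ are at most $1$, and
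$$K_Y+B_Y\sim_{\mathbb R}f^*\omega,\qquad \mathcal O_X\xrightarrow{\ \sim\ }f_*\mathcal O_Y(\lceil -B_Y^{<1}\rceil).$$
The *qlc centers* are the images of strata of $(Y,B_Y)$ that are not components of $X$. Their union is $\operatorname{Nqklt}(X,\omega)$. The pair has a *$\mathbb Q$-structure* if all these data are rational.

### Known results

Let $X$ be irreducible, with normalization $\nu:Z\to X$.

- Fujino and Liu [FL1, Theorem 1.1] proved that $[Z,\nu^*\omega]$ is qlc, that its qlc centers map to qlc centers, and that $\nu_*\mathcal I_{\operatorname{Nqklt}(Z,\nu^*\omega)}=\mathcal I_{\operatorname{Nqklt}(X,\omega)}$. They conjectured that every normal quasi-projective qlc pair carries a log canonical (lc) $\mathbb Q$-boundary [FL1, Conjecture 1.5].
- Fujino extended the normalization theorem to quasi-log schemes [F5]. He proved that $Z$ carries a *generalized* lc pair, and an ordinary klt pair if it is quasi-projective without qlc centers [F4, Theorem 1.7, Corollary 1.10]. As an application, qlc pairs are Du Bois [FL2].
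- The conjecture would follow from Fujino's b-semiampleness conjecture for basic slc-trivial fibrations [F4, Conjecture 1.4], which holds over curves [FFL].
- Bakker, Filipazzi, Mauri and Tsimerman [BFMT] proved b-semiampleness for lc-trivial fibrations whose boundary is *effective on the generic fiber*; see also [HLS]. This covers lc centers of lc pairs. It does not cover qlc pairs, where $B_Y$ may have negative horizontal components.

### New results

**Theorem A.** *Let $[X,\omega]$ be a qlc pair with $X$ irreducible and quasi-projective. Let $\nu:Z\to X$ be the normalization and let $A$ be an ample $\mathbb Q$-divisor on $Z$. There is an effective $\mathbb R$-divisor $\Delta$ such that $(Z,\Delta)$ is log canonical,*
$$K_Z+\Delta\sim_{\mathbb R}\nu^*\omega+A,$$
*and:*

1. *$\nu$ maps every lc center of $(Z,\Delta)$ onto a qlc center of $[X,\omega]$;*
2. *$\operatorname{Nklt}(Z,\Delta)=\nu^{-1}\operatorname{Nqklt}(X,\omega)$, and the multiplier ideal satisfies $\nu_*\mathcal J(Z,\Delta)=\mathcal I_{\operatorname{Nqklt}(X,\omega)}$.*

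*If $[X,\omega]$ has a $\mathbb Q$-structure, one can replace $\mathbb R$ by $\mathbb Q$. In every case $Z$ carries an lc $\mathbb Q$-boundary, so [FL1, Conjecture 1.5] holds.*

If $X$ is affine, one may take $A=0$. Thus a normal singularity is qlc if and only if it admits an lc boundary.

The main step concerns *Hodge divisors* (Definition 2.2). These nef divisors include the moduli parts of qlc pairs and need not be semiample.

**Theorem B.** *Let $(W,B)$ be a projective dlt $\mathbb Q$-pair and $M$ a Hodge divisor on $W$. Suppose that $K_W+B+M\sim_{\mathbb Q}E\ge0$, where $\operatorname{Supp}E$ contains no lc center of $(W,B)$. If $K_W+B+t_0M$ is nef for some rational $t_0\geq1$, then $K_W+B+tM$ is semiample for every rational $t>t_0$.*

**Theorem C.** *There is a qlc pair $[X,\omega]$ with a $\mathbb Q$-structure and without qlc centers, on a smooth projective surface, such that $\omega-K_X$ is not $\mathbb R$-linearly equivalent to an effective divisor. It is defined by a basic slc-trivial fibration of relative dimension one whose moduli part is not b-semiample.*

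So $A$ cannot be omitted from Theorem A, and [F4, Conjecture 1.4] is false.

### Dependence on recent work

We use two statements from the minimal model program (MMP).

- **(Ab)** If $(F,B_F)$ is a projective lc $\mathbb Q$-pair and $K_F+B_F$ is nef, then it is semiample [O1].
- **(Min)** A projective generalized lc $\mathbb Q$-pair with pseudo-effective adjoint divisor has a minimal model [O2]. Consequently, in the $\mathbb Q$-factorial dlt case, some MMP with scaling of an ample divisor terminates [HL, TX].

For $\dim X=n$, Theorem A uses (Ab) in dimensions at most $n-1$ and (Min) in dimension $n$. For $n\le4$ these were known earlier [KMM, TX], so the preprints [O1, O2] are not needed. Theorem B uses only (Ab). Theorem C uses neither statement.

### Conventions

We write $\operatorname{nd}$ for the numerical dimension of a nef divisor. If a product of nef classes has degree zero against a power of an ample class, then it vanishes on every subvariety of the relevant dimension.

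Every nef $\mathbb Q$-divisor $M$ on a normal projective variety has a *nef reduction* [B+]. This is an almost holomorphic fibration with $M\equiv0$ on the general fiber. It contracts every $M$-trivial curve through a very general point.

## 2. Hodge divisors

A *Hodge datum* consists of:

- a smooth projective variety $Y$ and an open subset $Y^\circ$ with snc complement;
- a polarizable integral variation of Hodge structure $\mathbb V$ on $Y^\circ$ with unipotent local monodromy;
- a complex subvariation $\mathbb U\subset\mathbb V_{\mathbb C}$ whose smallest nonzero Hodge subbundle $F^p\mathbb U$ has rank one.

Let $\mathcal M$ be the Schmid extension of $F^p\mathbb U$ to $Y$. Let $\mathbb U_0$ be the smallest local subsystem of $\mathbb U$ containing $F^p\mathbb U$. The Hodge line is a section $\phi$ of the flat bundle of lines $\mathbb P(\mathbb U_0)$. Locally we view $\phi$ as a holomorphic map to projective space.

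This map is *nondegenerate*: the image of every nonempty open set spans. Hence a projective transformation fixing such an image pointwise is the identity.

For $y\in Y$, let $\mathsf H_y$ be the associated graded of the rational limit mixed Hodge structure at $y$. The graded limit of $\mathbb U$ has a one-dimensional $F^p$, which is a line $\ell_y\subset\mathsf H_y\otimes\mathbb C$.

We use the following standard results.

**(H1) Graded limits are transitive.** Let $u:Y'\to Y$ be a morphism of smooth projective varieties. Let $S$ be the open stratum of $Y$ containing the image of the generic point, and suppose that $Y'\setminus u^{-1}(S)$ is snc. The weight piece of $\mathsf H_{u(y)}$ containing $\ell_{u(y)}$, with the corresponding piece of $\mathbb U$, defines a Hodge datum on $Y'$. Its Schmid extension is $u^*\mathcal M$. For every $y\in Y'$, its space $\mathsf H'_y$ is a rational direct summand of $\mathsf H_{u(y)}$, and $\ell'_y=\ell_{u(y)}$.

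This combines the nilpotent orbit theorem and the relative monodromy filtration [Sch, CK, CKS] with Kashiwara's canonical splitting of the associated graded [Kas, §3.2].

**(H2)** The bundle $\mathcal M$ is nef, and $\operatorname{nd}(\mathcal M)$ is the generic rank of $\phi$. Indeed, its Hodge curvature is semipositive with kernel $\ker d\phi$, and it computes intersection numbers [CKS, §5], [Ko1, §5].

**(H3)** For a polarizable integral variation on a smooth quasi-projective variety, the complex local system is semisimple and its isotypic components are subvariations. The identity component of the algebraic monodromy group is semisimple. The monodromy invariants form a constant subvariation [De, Sch].

**(H4)** The period map of such a variation has algebraic fibers [BBT]. Suppose it is defined and generically immersive on $P\setminus D$, where $P$ is smooth projective and $D$ is snc. Then $K_P+D$ is big [Zuo, BC].

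### The period invariant

Choose a generator $v$ of $\ell_y$, and put
$$\Phi(y)=\{\lambda(v):\lambda\in\operatorname{Hom}_{\mathbb Q}(\mathsf H_y,\mathbb Q)\}\subset\mathbb C.$$
We regard this finite-dimensional $\mathbb Q$-subspace up to multiplication by $\mathbb C^*$. It depends only on $\ell_y$ inside the smallest rational subspace containing it. By (H1), $\Phi$ commutes with pullback. It plays the role that the transcendental part plays in [BFMT].

**Lemma 2.1.** *The function $\Phi$ is constant on every irreducible $\mathcal M$-trivial curve.*

*Proof.* By (H1) we may assume that $Y$ is a curve and $\deg\mathcal M=0$. By (H2) the Hodge line is flat, so $\Phi$ is constant on $Y^\circ$.

The smallest rational subspace containing this line defines a local subsystem $\mathbb H$, which is a direct summand by (H3). At a puncture, the logarithm of monodromy kills the flat line. Its kernel is rational, so it kills $\mathbb H$. Thus $\mathbb H$, with its line, embeds in the graded limit, and $\Phi$ has the same value at the puncture. ∎

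**Definition 2.2.** A $\mathbb Q$-Cartier divisor $M$ on a normal projective variety $W$ is a *Hodge divisor* if there are a Hodge datum and a generically finite surjection $\tau:Y\to W$ such that $\tau^*M\equiv\mathcal M$ and $\Phi$ is constant on the fibers of $\tau$.

We then regard $\Phi$ as a function on $W$. By (H1) and Lemma 2.1:

- The pullback of $M$ under any morphism from a normal projective variety is a Hodge divisor, with the pulled-back function $\Phi$.
- The function $\Phi$ is constant on every connected closed subset on which $M\equiv0$.
- A divisor whose pullback under a birational morphism is a Hodge divisor is itself a Hodge divisor.

**Lemma 2.3.** *Let $q:Y\dashrightarrow P$ be dominant, and suppose that $\Phi=\Phi_P\circ q$ on a dense Zariski open set. Then, generically, $(\mathbb P(\mathbb U_0),\phi)$ is the pullback of a flat projective bundle with a section $\phi_P$ on a dense Zariski open set $P^\circ$. An automorphism of $P$ preserving $\Phi_P$ preserves this flat bundle, up to isomorphism over a dense Zariski open set.*

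*Proof.* Shrink so that $q$ is smooth and surjective. A given value of $\Phi$ occurs for only countably many lines in a fiber of $\mathbb V_{\mathbb C}$. Hence $\phi$ is locally constant along the fibers of $q$. Composing $\phi$ with local sections of $q$ therefore gives nondegenerate maps on small balls in $P^\circ$.

Let $[v(x)]$ and $[v'(x)]$ be two such maps on the same ball, written in rational bases. They have the same invariant $\Phi$. So for each $x$ there are rational matrices $R,R'$ with
$$[v'(x)]=[Rv(x)],\qquad [v(x)]=[R'v'(x)].$$
By Baire's theorem and the identity theorem, one pair $(R,R')$ works identically. Thus the two maps differ by a projective isomorphism of their spans, which is unique by nondegeneracy. These isomorphisms are the required transition functions.

The same argument compares $\phi_P$ with its pullback under an automorphism preserving $\Phi_P$. ∎

**Lemma 2.4.** *Let $C\subset Y$ be a curve meeting $Y^\circ$. If the monodromy of $\mathbb P(\mathbb U_0)$ on a smooth dense open subset of $C$ is finite or cyclic, then $\mathcal M\cdot C=0$.*

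*Proof.* The monodromy of $\mathbb U_0|_C$ is virtually abelian. The identity component of its Zariski closure is semisimple by (H3), so the monodromy is finite. After a finite cover, $\mathbb U_0|_C$ lies in the constant part of $\mathbb V_{\mathbb C}|_C$. The line $\mathbb U_0\cap F^p$ is then flat, and (H2) applies. ∎

### Degeneration lowers the numerical dimension

The next proposition is our substitute for b-semiampleness.

**Proposition 2.5.** *Let $M$ be a Hodge divisor on $T$, with $r=\operatorname{nd}(M)>0$ and nef reduction $T\dashrightarrow P$. One can choose $P$ smooth and projective, dominating any given model, with a reduced divisor $D$ such that:*

1. *$K_P+D$ is big;*
2. *$\operatorname{nd}(M|_{D'})<r$ for every prime divisor $D'\subset T$ dominating a component of $D$.*

*Proof.* The function $\Phi$ is constant on the general fibers of the nef reduction. Lemma 2.3 gives $\phi_P$ and a projective monodromy representation $\varrho$ of $\pi_1(P^\circ)$.

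After shrinking $P^\circ$, choose a locally closed subvariety of $Y^\circ$ with a finite étale map $e$ onto $P^\circ$. The local system of endomorphisms associated with $\varrho$ embeds in $e_*\operatorname{End}(\mathbb V)_{\mathbb C}$. Let $\mathbb A\subset e_*\operatorname{End}(\mathbb V)$ be the part fixed by $\ker\varrho$. It is defined over $\mathbb Z$ and is a sum of isotypic components. By (H3) it is a polarizable integral variation. Its monodromy has exactly the same kernel as $\varrho$.

The period map of $\mathbb A$ is generically immersive. Otherwise (H4) gives a curve through a very general point of $P^\circ$ on which it is constant. The monodromy on this curve is discrete and unitary, hence finite. Lift the curve through a very general point of $Y$. By Lemma 2.4 the lift is $\mathcal M$-trivial, which contradicts the defining property of the nef reduction.

Choose $P$ so that $P\setminus P^\circ$ is snc. Let $D$ be the union of those boundary components around which $\varrho$ is nontrivial. The variation $\mathbb A$ extends to $P\setminus D$ by [Sch]. Now (H4) gives (1).

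To prove (2), pass to a higher model of $Y$ that maps to $P$ and has a boundary component $\widetilde D$ dominating $D'$. Near a general point of $\widetilde D=\{z=0\}$, the map to $P$ has the form
$$(z,w_1,w_2)\longmapsto(z^a,w_1).$$
Put $w=(w_1,w_2)$ and $\zeta=(\log z)/(2\pi i)$. If $\gamma\ne1$ is the projective monodromy around the component of $D$, then
$$\phi(\zeta+1/a,w)=\gamma\,\phi(\zeta,w).\tag{2.1}$$

The nilpotent orbit theorem gives $\phi(\zeta,w)=[\exp(\zeta N)\psi(z,w)]$, with $N$ nilpotent and $\psi$ holomorphic and nowhere zero. Let $k$ be maximal with $N^k\psi(0,w)\not\equiv0$. Near a general $w$, as $\operatorname{Im}\zeta\to\infty$ with $\operatorname{Re}\zeta$ bounded, we have uniform convergence
$$\phi(\zeta,w)\longrightarrow\phi_0(w):=[N^k\psi(0,w)].$$
By (2.1), $\gamma$ fixes the image of $\phi_0$ pointwise.

Center the monodromy weight filtration at $0$. Since $F^{p+1}\mathbb U=0$, the limit Hodge line is primitive, so it has weight $k$. The map $N^k$ identifies $\operatorname{gr}_k$ with $\operatorname{gr}_{-k}$. Thus the projective period map of the graded limit on $\widetilde D$ is a linear projection of $\phi_0$. By (H1) and (H2),
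$$\operatorname{rank}\phi_0\ \ge\ \operatorname{nd}(M|_{D'}).$$

Suppose that $\operatorname{rank}\phi_0\ge r$. Restrict $w$ to an $r$-dimensional ball on which $\phi_0$ is an embedding. In suitable affine coordinates, its image is the graph of a function $g_0(x)$, with $x\in\mathbb C^r$. For $\operatorname{Im}\zeta\gg0$, the image of $\phi(\zeta,\cdot)$ is likewise the graph of a function $g(\zeta,x)$ over a fixed smaller ball.

Since $\phi$ has rank at most $r$, we have $\partial g/\partial\zeta=0$. Taking the limit gives $g=g_0$. At these points $\phi$ attains its maximal rank $r$. By the constant rank theorem, the image of a full neighborhood under $\phi$ lies in the image of $\phi_0$, and so is fixed by $\gamma$. Nondegeneracy gives $\gamma=1$, a contradiction. ∎

## 3. Abundance

**Proposition 3.1.** *Under the hypotheses of Theorem B, the divisor $L=K_W+B+tM$ satisfies $\kappa(L)=\operatorname{nd}(L)$ for every rational $t>t_0$.*

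*Proof.* There is nothing to prove if $L$ is big. Put $n=\dim W$ and $r=\operatorname{nd}(M)$, and let $W\dashrightarrow P$ be the nef reduction of $M$. If $r>0$, choose $(P,D)$ as in Proposition 2.5. By flattening, we may also assume that every prime divisor of $W$ has image of codimension at most one in $P$.

**Step 1: descent of $L$.** On a general fiber $F$, the divisor $K_F+B_F\equiv L|_F$ is nef. By (Ab), $K_W+B$ is semiample over a dense open subset of $P$. Let $W\dashrightarrow Q\to P$ be the associated fibration.

On its general fiber $G$ we have $(K_W+B)|_G\sim_{\mathbb Q}0$ and $M|_G\equiv0$. The effective divisor $E|_G$ is numerically trivial, hence zero. Therefore $M|_G\sim_{\mathbb Q}L|_G\sim_{\mathbb Q}0$.

By flattening and Zariski's lemma, a nef divisor that is $\mathbb Q$-linearly trivial on the generic fiber is a pullback on suitable models. We obtain morphisms
$$W\xleftarrow{\ \rho\ }W'\xrightarrow{\ q\ }Q\xrightarrow{\ s\ }P,\qquad h=s\circ q,$$
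with $W'$ and $Q$ smooth projective, $\rho$ a log resolution, and
$$\rho^*L\sim_{\mathbb Q}q^*L_Q,\qquad \rho^*M\sim_{\mathbb Q}q^*M_Q.$$
Both $M_Q$ and $L_Q-(t-t_0)M_Q$ are nef, and $L_Q$ is big over $P$.

It suffices to prove that $L_Q$ is big. If $r=0$, then $P$ is a point and we are done. Assume that $r>0$ and that $L_Q$ is not big.

**Step 2: a curve class.** Put $d=\dim Q$, and let $j\ge0$ be maximal such that $M_Q^rL_Q^j$ is numerically nonzero. Then $r+j<d$, since otherwise
$$L_Q^d\ge(t-t_0)^rM_Q^rL_Q^j>0.$$
Choose ample divisors $A$ on $W$, $A_Q$ on $Q$, and $H$ on $P$. Set
$$\alpha=\rho^*\bigl(M^rL^jA^{n-r-j-1}\bigr).$$
This class is nonnegative on pseudo-effective divisors and zero on $\rho$-exceptional divisors. By the definitions of $r$ and $j$, it is zero on $\rho^*M$ and $\rho^*L$. Hence
$$\rho^*(K_W+B)\cdot\alpha=0.\tag{3.1}$$

The divisors $L_Q+s^*H$ and $\rho^*A$ are nef and big. Thus $q^*(L_Q+s^*H)$ and $\rho^*A$ both dominate a positive multiple of $q^*A_Q$ in the pseudo-effective order. Replacing factors one at a time gives, for some $c>0$,
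$$q^*(L_Q+s^*H)\cdot\alpha\ \ge\ c\,q^*\bigl(M_Q^rL_Q^jA_Q^{d-r-j}\bigr)\cdot(\rho^*A)^{n-d}>0.$$
Therefore
$$h^*H\cdot\alpha>0.\tag{3.2}$$

**Step 3: the contradiction.** Choose an snc boundary $B'$ such that $K_{W'}+B'-\rho^*(K_W+B)$ is effective and exceptional. For sufficiently divisible $m$, the sheaf $h_*\mathcal O(m(K_{W'/P}+B'))$ is nonzero by Step 1. Such direct images of lc pairs are weakly positive [F3, Theorem 1.1].

Consequently, for every rational $\varepsilon>0$, there is an effective divisor $R$ with $\operatorname{codim}h(R)\ge2$ such that
$$K_{W'}+B'-h^*K_P+\varepsilon h^*H+R$$
is pseudo-effective. Our choice of $P$ makes $R$ exceptional over $W$. Intersecting with $\alpha$, using (3.1), and letting $\varepsilon\to0$, we get $h^*K_P\cdot\alpha\le0$.

Every component of $h^*D$ is either $\rho$-exceptional or the strict transform of a divisor as in Proposition 2.5(2). Since $\alpha$ contains the factor $M^r$, we have $h^*D\cdot\alpha=0$. Thus $h^*(K_P+D)\cdot\alpha\le0$. As $K_P+D$ is big, this contradicts (3.2). ∎

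## 4. Gluing and the proof of Theorem B

We argue by induction on $\dim W$. Write $L_t=K_W+B+tM$ and $S=\lfloor B\rfloor$. We first prove that $L_t|_S$ is semiample. The gluing follows the methods of Fujino, Kollár and Hacon–Xu [FG, Ko2, HX]. The new point is the finiteness in Lemma 4.2.

### Setup

Call the lc centers $T\subset S$ *strata*. By adjunction, each $(T,B_T)$, with $M|_T$ and $E|_T$, satisfies the hypotheses of Theorem B. So $L_t|_T$ is semiample for every rational $t>t_0$.

The associated contraction $g_T:T\to V_T$ is independent of $t$, because it contracts exactly the curves on which both $L_{t_0}$ and $M$ vanish. Comparing two values of $t$ shows that $K_T+B_T$, $M|_T$ and $E|_T$ are $\mathbb Q$-linearly trivial over $V_T$.

An inclusion $T'\subset T$ induces a finite map $V_{T'}\to V_T$. The function $\Phi$ descends to every $V_T$, compatibly with these maps.

Fix $t=a/b>t_0$ with $a,b$ positive integers, and a sufficiently divisible even integer $m$. Put
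$$\mathcal K=\mathcal O_W(m(K_W+B)),\qquad \mathcal E=\mathcal O_W(mE),\qquad \mathcal L=\mathcal E^{a}\otimes\mathcal K^{b-a}.$$
Then $\mathcal L\sim_{\mathbb Q}mbL_t$. These bundles descend compatibly to the $V_T$, where we keep their names. On each $V_T$, the bundle $\mathcal L$ is ample and the canonical section of $\mathcal E$ is nonzero.

A *center* of $V_T$ is the image of a stratum contained in $T$; this includes $V_T$ itself. A *source* of a center is a minimal stratum in $T$ dominating it. We use the following results from [Ko2, §§4.4–4.5], [Ko3], [FG] and [F2, §§6.2–6.3].

- **(K1)** Each point of $V_T$ lies in a unique smallest center, which is unibranch at that point. Unions of centers are seminormal, and so is $S$.
- **(K2)** Under $V_{T'}\to V_T$, images of centers are centers, and components of preimages of centers are centers.
- **(K3)** Any two sources $T_1,T_2$ of a center $\Xi$ are crepant birational over $\Xi$, by a map compatible with the residue isomorphisms $\mathcal K|_{T_i}\cong\mathcal O(m(K_{T_i}+B_{T_i}))$. The variety $V_{T_1}$ is Galois over the normalization of $\Xi$. Every element of the Galois group is induced by a crepant birational self-map of $(T_1,B_{T_1})$.
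- **(K4)** Let $(F,B_F)$ be projective and lc, with $K_F+B_F$ pulled back along a contraction $F\to V$. Crepant birational self-maps over $V$ act on the log pluricanonical bundles by roots of unity. If the divisor on $V$ is ample, the group of all crepant birational self-maps has finite image in $\operatorname{Aut}(V)$.

Let $\mathcal V=\coprod_TV_T$. A hat will denote the total space of $\mathcal L^{-1}$ with its zero section removed. The maps $\widehat V_{T'}\to\widehat V_T$ generate an equivalence relation $\sim$ on $\widehat{\mathcal V}$.

The *level* of a point is the dimension of the smallest center containing its image in $\mathcal V$. By (K2), equivalent points have the same level.

Call $T$ a *source* if no smaller stratum dominates $V_T$. For every center $\Xi$ and every two of its sources $T_1,T_2$, take all isomorphisms $V_{T_1}\to V_{T_2}$ over $\Xi$. They lift canonically to our line bundles, because these bundles are pulled back from $\Xi$. These finitely many lifted isomorphisms generate a groupoid $\mathcal G$. Every arrow of $\mathcal G$ preserves $\Phi$, preserves the section of $\mathcal E$, and sends each point to an equivalent point.

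**Lemma 4.1.** *Every point of level $d$ is the image of a point of $\widehat V_{T}$, for some source $T$ with $\dim V_T=d$. Two level-$d$ points on such sources are equivalent if and only if an arrow of $\mathcal G$ joins them.*

*Proof.* Let $x\in\widehat V_T$ have level $d$, with smallest center $\Xi$. Let $\Sigma(x)$ be the set of its preimages on sources $T'\subset T$ with $\dim V_{T'}=d$. The sources that occur are exactly the sources of $\Xi$.

By (K1) and (K3), $\Sigma(x)$ is nonempty and lies in a single $\mathcal G$-orbit. If $x'\in\widehat V_{T'}$ maps to $x$, then $\Sigma(x')\subset\Sigma(x)$. So this orbit depends only on the equivalence class of $x$. ∎

**Lemma 4.2.** *For every source $T$, the group $G_T$ of automorphisms of $\widehat V_T$ given by arrows of $\mathcal G$ is finite.*

*Proof.* The group $G_T$ is finitely generated. By (K3), every arrow is induced by a crepant birational map $\sigma$.

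Moreover, the action of the arrow on $\mathcal K$ agrees with $\sigma^*$ up to a root of unity. For the residue-compatible maps in (K3) they agree exactly. For a Galois element, the two actions differ by a constant, since the base is projective. A power of $\sigma$ acts trivially on the base, so (K4) makes that constant a root of unity.

Write $V=V_T$, and let $\overline G$ be the image of $G_T$ in $\operatorname{Aut}(V)$. It preserves the ample bundle $\mathcal L$, so its Zariski closure is a linear algebraic group. Let $\mathbf G$ be the identity component. We show that $\mathbf G$ is trivial.

Lemma 2.3 gives a flat projective bundle on a dense open subset of $V$. The group $\overline G$ permutes the finitely many prime divisors around which this bundle has nontrivial monodromy. Let $V^\sharp$ be their complement in the smooth locus of $V$. Then $V^\sharp$ is $\mathbf G$-stable, and the flat bundle extends over it.

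Let $M_V$ be the descent of $M|_T$ to $V$. A general orbit of a subgroup $\mathbb G_a$ or $\mathbb G_m$ of $\mathbf G$ lies in $V^\sharp$ and has cyclic fundamental group. By Lemma 2.4, its closure is $M_V$-trivial. Such subgroups generate $\mathbf G$. Hence $\mathbf G$ preserves each general fiber $V_F$ of the nef reduction of $M_V$.

Take $V_F$ very general and put $F=g_T^{-1}(V_F)$. Since $M_V|_{V_F}\equiv0$ and $\mathcal L$ is ample, $K_F+B_F$ is the pullback of an ample divisor on $V_F$. Each element of the countable group $\overline G\cap\mathbf G$ acts on $V_F$ through a crepant birational self-map of $(F,B_F)$. By (K4), this action has finite image. The subgroup is Zariski dense in the connected group $\mathbf G$, so $\mathbf G$ acts trivially on $V_F$. Thus $\mathbf G$ is trivial, and $\overline G$ is finite.

The kernel of $G_T\to\overline G$ is therefore a finitely generated group of scalars. Its elements act trivially on $\mathcal E$, because they fix a nonzero section. They act on $\mathcal K$ by roots of unity, by (K4) and the comparison above. Hence they act on $\mathcal L$ by roots of unity, and the kernel is finite. ∎

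**Lemma 4.3.** *The bundle $\mathcal L|_S$ is semiample.*

*Proof.* Let $\mathcal V_d\subset\mathcal V$ be the reduced closed subset of points of level at most $d$, with $\mathcal V_{-1}=\emptyset$. It is seminormal by (K1). Call a section of a positive power of $\mathcal L$ on $\mathcal V_d$ *invariant* if the corresponding function on $\widehat{\mathcal V}_d$ is constant on equivalence classes. We prove by induction that the invariant sections have no common zero.

Choose one representative $T$ from each $\mathcal G$-isomorphism class of sources with $\dim V_T=d$. Let $s$ be an invariant section on $\mathcal V_{d-1}$. By Serre vanishing, a power of $s|_{V_T\cap\mathcal V_{d-1}}$ extends to a section $s_T$ on $V_T$.

Replace $s_T$ by $\prod_{g\in G_T}g^*s_T$, and take powers so that all these sections have the same degree. Transport them by $\mathcal G$ to the other sources. Since arrows preserve equivalence classes, the resulting sections all restrict to the same power $s^k$ at points of lower level.

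By Lemma 4.1, these sections and $s^k$ define a function on $\widehat{\mathcal V}_d$ that is constant on equivalence classes. It becomes regular after pullback along the finite surjection formed by $\widehat{\mathcal V}_{d-1}$ and the maps from these sources. By seminormality it is regular. Thus a power of $s$ extends to an invariant section on $\mathcal V_d$.

Now let $x$ have level exactly $d$. Apply the same construction with $s=0$. Choose the initial section $s_T$ to be nonzero at each point of the finite $G_T$-orbit corresponding to $x$. This gives an invariant section that does not vanish at $x$, and completes the induction.

For $d$ large, the invariant sections pull back to sections on all strata. They agree on intersections, since an intersection of strata is a union of strata. They descend to $S$ by seminormality and have no common zero. ∎

*End of the proof of Theorem B.* We use Fujino's basepoint-free theorem [F1, Theorem 1.1]. It says that a nef $\mathbb Q$-Cartier divisor $H$ on a projective lc pair $(W,B)$ is semiample if:

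- $H-(K_W+B)$ is nef and abundant;
- for some rational $c>1$, the divisor $cH-(K_W+B)$ has nonnegative Iitaka dimension and the same numerical dimension as $H-(K_W+B)$;
- $H|_{\operatorname{Nklt}(W,B)}$ is semiample.

Take $H=2L_t$ and $c=2$. The two divisors in question are $L_{2t}$ and $3L_{4t/3}$. They are abundant by Proposition 3.1. They have the same numerical dimension because both are positive combinations of the nef divisors $L_{t_0}$ and $M$. Lemma 4.3 gives the last condition. ∎

If the $L_t$ are big, this proof uses (Ab) only in dimensions less than $\dim W$.

## 5. Proof of Theorem A

By [FL1, Theorem 1.1], we may assume that $X=Z$ is normal. It then suffices to construct $\Delta$ whose lc centers are qlc centers and whose non-klt locus is $\operatorname{Nqklt}(Z,\omega)$. The assertion about ideals follows because the multiplier ideal of an lc pair is reduced.

First suppose that $[Z,\omega]$ has a $\mathbb Q$-structure. Choose a normal projective compactification $\overline Z$ on which $\omega$ extends to a $\mathbb Q$-Cartier divisor $\overline\omega$. We may assume that $\overline Z\setminus Z$ is the support of an effective Cartier divisor $\partial$.

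By [F4, §§10–11 and Lemma 4.12], the qlc structure gives a basic slc-trivial fibration $(\mathcal Y,B_{\mathcal Y})\to Z$, which extends over a completion of $Z$. Its moduli part descends to a $\mathbb Q$-divisor $M$ on a sufficiently high resolution $\pi:W_0\to\overline Z$. Define $B'$ by
$$K_{W_0}+B'+M=\pi^*\overline\omega.$$
We may assume that $\operatorname{Supp}B'\cup\pi^{-1}(\partial)$ is snc.

Over $Z$, the divisor $B'$ is the discriminant. By [F4, Theorem 1.7], its coefficients there are at most $1$, its negative part is exceptional, and its coefficient-one part maps onto $\operatorname{Nqklt}(Z,\omega)$.

By the definition of the discriminant, the lc places of $(W_0,B')$ over $Z$ are the divisors dominated by lc places of the normalization of $(\mathcal Y,B_{\mathcal Y})$. Their centers are therefore qlc centers. These places depend only on $\mathcal Y\to Z$ and $B_{\mathcal Y}^{=1}$.

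**Lemma 5.1.** *The divisor $M$ is a Hodge divisor.*

*Proof.* Let $\widetilde{\mathcal Y}\to\mathcal Y$ be the cyclic cover of [F4, §6]. Let $\widetilde S$ be the preimage of the horizontal part of $B_{\mathcal Y}^{=1}$, and let $d$ be the relative dimension. Over a dense open subset of $W_0$, the duals of $H^d_c(\widetilde{\mathcal Y}_w\setminus\widetilde S_w)$ form a graded-polarizable integral variation of mixed Hodge structure. The covering group acts on it.

The fiber pairs are locally finite quotients of normal crossing pairs, so they are Du Bois. The smallest Hodge piece is therefore $H^0(\omega_{\widetilde{\mathcal Y}_w}(\widetilde S_w))$. It is unchanged on passing to the snc model used in [F4]. One of its eigenspaces is the line $H^0(\mathcal Y_w,\mathcal O(\lceil-B_{\mathcal Y_w}^{<1}\rceil))$. Let $\mathbb V$ be the weight-graded piece in which this line survives, and let $\mathbb U\subset\mathbb V_{\mathbb C}$ be the eigenspace for the same character.

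By [F4, Proposition 6.3, Lemma 7.3, Theorem 8.1], after a unipotent reduction $\tau:Y\to W_0$, the divisor $\tau^*M$ is $\mathbb Q$-linearly equivalent to the canonical extension of the eigenline. On the extended Hodge piece, the weight filtration has locally free quotients and is preserved by the covering group. So this extension is the Schmid extension of $F^p\mathbb U$; compare [FFL, §§4–5].

Replace $Y$ by an equivariant log resolution of its Galois closure over $W_0$. Since $(\mathbb V,\mathbb U)$ comes from an open subset of $W_0$, the function $\Phi$ is Galois invariant. By Lemma 2.1, it is constant on each connected component of a fiber of $\tau$. The Galois group permutes these components transitively. ∎

**An $M$-trivial MMP.** Subtract a large multiple of $\partial$ from $\overline\omega$, so that all coefficients of $B'$ over $\partial$ become negative. Write $B'=B-E_0$, with $B,E_0\ge0$ having no common component. Then $(W_0,B)$ is dlt, $E_0$ contains none of its lc centers, and
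$$K_{W_0}+B+M\sim_{\mathbb Q}E_0+\pi^*\overline\omega.\tag{5.1}$$

Put $n=\dim Z$. Choose $m>0$ with $mM$ Cartier, and an integer $t_0>2nm$. Choose $H=cH_1$, with $H_1$ ample Cartier on $\overline Z$ and $c>2n$, such that $\overline\omega+H$ is ample.

By (5.1), the divisor $K_{W_0}+B+t_0M+\pi^*H$ is big. By (Min), applied with nef part $t_0M+\pi^*H$, an MMP for it terminates on a model $W$.

Each contracted ray is $(K+B)$-negative, so it contains a curve $C$ with $0<-(K+B)\cdot C\le2n$. Our choices force $M\cdot C=\pi^*H\cdot C=0$. By the contraction theorem, $mM$ remains nef and Cartier after the step, so this argument applies at every step. The MMP is thus an $M$-trivial $(K+B)$-MMP over $\overline Z$.

We keep the same names for the transformed divisors on $W$. The pair $(W,B)$ is dlt, and $M$ is a Hodge divisor by the remarks after Definition 2.2.

By (5.1), every step is $E_0$-negative, so its exceptional locus lies in $E_0$. It is therefore an isomorphism at the generic point of every lc center. Hence $(W,B)$ has the same lc places as $(W_0,B)$, and $E_0$ still contains no lc center.

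**The boundary.** Choose general effective divisors with small coefficients
$$H'\sim_{\mathbb Q}\pi^*H,\qquad H''\sim_{\mathbb Q}\pi^*(\overline\omega+H).$$
Theorem B applies to $(W,B+H')$, with $E=E_0+H''$. It shows that $E+(t-1)M$ is semiample for rational $t>t_0$. Equivalently, $M+\delta E$ is semiample for all small rational $\delta>0$.

Choose $\delta$ so small that $A-\delta(\overline\omega+H)|_Z$ is ample. Take a general effective divisor $G\sim_{\mathbb Q}M+\delta E$ with small coefficients, and put
$$\Theta=B+G-(1+\delta)E_0.$$
Then $(W,\Theta)$ is sub-lc, with the same lc places as $(W,B)$. By (5.1),
$$K_W+\Theta\sim_{\mathbb Q}\pi^*\bigl(\overline\omega+\delta(\overline\omega+H)\bigr).$$

Since $E_0$ is exceptional over $Z$, the divisor $(\pi_*\Theta)|_Z$ is effective. It defines an lc pair on $Z$ with these same lc places. Adding a general member of the ample class $A-\delta(\overline\omega+H)|_Z$, with small coefficients, gives the required $\mathbb Q$-divisor $\Delta$.

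**Real coefficients.** By [F4, §11], we can write $\omega=\sum r_i\omega_i$, with $r_i>0$ and $\sum r_i=1$, where each $[Z,\omega_i]$ is qlc with a $\mathbb Q$-structure. These structures are defined by the same morphism and have the same coefficient-one part.

The construction above gives lc $\mathbb Q$-boundaries $\Delta_i$ with $K_Z+\Delta_i\sim_{\mathbb Q}\omega_i+A$, all with the same lc places. Then $\Delta=\sum r_i\Delta_i$ has the required properties. Any one $\Delta_i$ proves the last assertion of Theorem A. ∎

## 6. Proof of Theorem C

Hodge line bundles that are not semiample are known; see [BFMT]. We realize one as the moduli part of a qlc pair. We use étale quintic covers of genus two curves, whose dihedral geometry is studied in [AP].

**The family.** Let $C$ have genus two, with hyperelliptic involution $\iota$. Let $\eta\in\operatorname{Pic}^0(C)$ have order five, and let $\widetilde C\to C$ be the associated cover, with deck transformation $\sigma$.

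For $j\in\{\pm1,\pm2\}$, the corresponding eigenspace $\mathbb U_j\subset H^1(\widetilde C,\mathbb C)$ has rank two. Its Hodge piece is the line
$$F^1\mathbb U_j=H^0(C,K_C\otimes\eta^j)=\mathbb C s_j.$$
As $(C,\eta)$ varies, the codifferential of the period map of $\mathbb U_j$ has image spanned by $s_js_{-j}\in H^0(C,2K_C)$.

The products $s_1s_{-1}$ and $s_2s_{-2}$ are linearly independent. To see this, put $D_j=\operatorname{div}(s_j)$. We have $\iota D_j=D_{-j}$, and the classes of $K_C,D_{\pm1},D_{\pm2}$ are distinct. If $D_1+D_{-1}=D_2+D_{-2}$, we can therefore write $D_1=x+y$ and $D_2=x+\iota y$. Then
$$2x\sim D_1+D_2-K_C\sim D_{-2}.$$
Hence $2x=D_{-2}=\iota x+y$. This gives $x=\iota x$ and $D_{-2}\sim K_C$, a contradiction.

The involution $\iota$ lifts to an involution $\widetilde\iota$ of $\widetilde C$ that exchanges $\mathbb U_j$ and $\mathbb U_{-j}$. The Jacobian of $\widetilde C/\widetilde\iota$ is an abelian surface with real multiplication by $\mathbb Q(\sqrt5)$, induced by $\sigma+\sigma^{-1}$. The two eigenspaces of its first cohomology are isomorphic to $\mathbb U_1$ and $\mathbb U_2$. By the independence just proved, the resulting map to a Hilbert modular surface is dominant.

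Take a general surface in the moduli space of pairs $(C,\eta)$. After a finite cover, compactification and resolution, we obtain a smooth projective surface $X$ with these properties:

- the family exists over the complement of an snc divisor and has unipotent local monodromy;
- $X$ maps generically finitely onto a toroidal compactification of a Hilbert modular surface of neat level.

The Schmid extension $\mathcal M$ of $F^1\mathbb U_1$ is the pullback of the bundle of modular forms of weight $(1,0)$. There are no nonzero Hilbert modular forms of weight $(k,0)$ for $k>0$ [vdG, Ch. I, §6]. The Iitaka dimension is invariant under surjective pullback, so
$$\kappa(X,\mathcal M)=-\infty.\tag{6.1}$$

**The qlc structure.** Let $f:Y\to X$ be a smooth projective model of the family of genus two curves, chosen so that the normalized cyclic cover of $Y$ has snc branch locus. This cover has rational singularities. The relevant eigensheaf of its dualizing sheaf is $\omega_Y\otimes\mathcal N$, where $\mathcal N\sim_{\mathbb Q}\Gamma$ for an snc divisor $\Gamma$ with coefficients in $[0,1)$.

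Under unipotent monodromy, the direct image of the relative dualizing sheaf is the Schmid extension [Kaw]. Hence $f_*(\omega_{Y/X}\otimes\mathcal N)\cong\mathcal M$.

Let $R\ge0$ be the zero divisor of the evaluation map $f^*\mathcal M\to\omega_{Y/X}\otimes\mathcal N$. Then
$$f_*\mathcal O_Y(R)=\mathcal O_X,\qquad K_Y+\Gamma-R\sim_{\mathbb Q}f^*(K_X+\mathcal M).$$
Let $\mu:(Y_1,B_1)\to(Y,\Gamma-R)$ be a log resolution with the crepant sub-boundary. Since $(Y,\Gamma)$ is klt, the coefficients of $B_1$ are less than $1$, and $\lceil-B_1\rceil-\mu^*R$ is effective and exceptional. Therefore
$$(f\mu)_*\mathcal O_{Y_1}(\lceil-B_1\rceil)=\mathcal O_X.$$
So $(Y_1,B_1)\to X$ is a basic slc-trivial fibration. It defines a qlc pair with $\omega=K_X+\mathcal M$ and no qlc centers.

A rational divisor that is $\mathbb R$-linearly equivalent to an effective divisor is also $\mathbb Q$-linearly equivalent to one. Thus (6.1) proves the first assertion.

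Finally, the discriminant $B_X$ is effective. Indeed, a negative coefficient along a prime divisor $P$ would give $\lceil-B_1\rceil\ge(f\mu)^*P$ over the generic point of $P$, contradicting the last display. If the moduli part were b-semiample, its trace $\mathcal M-B_X$ would be $\mathbb Q$-linearly equivalent to an effective divisor. This contradicts (6.1). ∎
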